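\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{\scshape\bfseries Restriction maps and families of retractions in function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S. Garc\'ia-Ferreira and R. Rojas-Hern\'andez proved that a $q$-skeleton on a space $X$ produces a full $r$-skeleton on every countably compact set of functions that factor through its maps. We give a short proof of this theorem, in which the retractions come from inverting restriction maps on a cofinal part of the given index set. The consequence that compact subspaces of $C_p(X)$ are Corson when the $q$-skeleton is full is also proved, without quoting any characterization of Corson compacta. As complements, we obtain the same authors' characterization of monotonically Sokolov spaces without $C_p$-duality, and we shorten their proofs concerning the Alexandroff duplicate.
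\end{abstract}

\maketitle

\section{Preliminaries and Introduction}

All spaces are Tychonoff, and all retractions are continuous. We write $[A]^{\leq\omega}$ and $[A]^{<\omega}$ for the families of countable and of finite subsets of a set $A$, ordered by inclusion. For a space $X$, the nonempty closed subsets of $X$ form the family $\exp(X)$, and $C_p(X)$ is the subspace of $\R^X$ consisting of the continuous functions. A continuous surjection $q:X\to Y$ is \emph{$\R$-quotient} if a function $g:Y\to\R$ is continuous as soon as $g\circ q$ is. \emph{Cosmic} spaces are those with a countable network. A compact space is \emph{Corson} if it embeds in
$$\Sigma(T)=\{z\in\R^T : z(t)\neq0 \text{ for only countably many } t\}$$
for some set $T$.

The letter $\Gamma$ is reserved for a nonempty up-directed partially ordered set which is \emph{$\sigma$-complete}, that is, in which every increasing sequence $s_0\leq s_1\leq\cdots$ has a supremum. In particular, countable subsets of $\Gamma$ have upper bounds. An assignment $s\mapsto D_s$ of countable sets is \emph{$\omega$-monotone} if $s\leq t$ implies $D_s\subseteq D_t$, and $D_t=\bigcup_nD_{s_n}$ whenever $t$ is the supremum of an increasing sequence $(s_n)$.

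\begin{definition}[\cite{KM}]\label{rsk}
Retractions $r_s:X\to X$, $s\in\Gamma$, form an \emph{$r$-skeleton} when:
\begin{enumerate}[(i)]
\item every $r_s(X)$ is cosmic;
\item $r_s\circ r_t=r_t\circ r_s=r_s$ for $s\leq t$;
\item $r_{s_n}\to r_t$ pointwise if $(s_n)$ is increasing with supremum $t$; and
\item the net $(r_s(x))_{s\in\Gamma}$ converges to $x$ for all $x\in X$.
\end{enumerate}
The skeleton is \emph{full} if the sets $r_s(X)$ cover $X$.
\end{definition}

W. Kubi\'s and H. Michalewski \cite{KM} introduced these families in their study of Valdivia compacta, and M. C\'uth \cite{Cu} showed that the compact spaces with a full $r$-skeleton are exactly the Corson ones. In order to detect such spaces inside $C_p(X)$, Garc\'ia-Ferreira and Rojas-Hern\'andez \cite{GR} defined $q$-skeletons. Their main theorem \cite[Theorem 4.3]{GR} is Theorem \ref{main} below; it underlies their topological proof of a result of I. Bandlow \cite{Ba}. Their argument replaces $\Gamma$ by countable sets of functions, composes three auxiliary $\omega$-monotone assignments passing through $C_p(C_p(X))$, closes off under the composite, and applies a separate criterion for $r$-skeletons. The Corson property is then quoted from \cite{Cu}. A later approach, due to the same authors and F. Casarrubias-Segura \cite[Section 5]{CGR}, goes through the intermediate notion of a $c$-skeleton.

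Our observation is that no auxiliary structure is needed. A $q$-skeleton already comes with countable sets $D_s\subseteq X$. For cofinally many $s$, each function of the given countably compact set agrees on $D_s$ with exactly one function of that set which factors through the $s$-th map, and this correspondence is the retraction.

The techniques involved are classical. Obtaining a retraction by inverting a restriction map goes back to S. P. Gul'ko \cite{Gu}, and \cite[Lemma 4.2]{GR} does the same with diagonal maps. Recursions like the one in Lemma \ref{good} are used in \cite{Cu} and \cite[Section 2]{CGR} for retractions that are already given. The embedding by successive differences in Theorem \ref{corson} is the standard one, in the tradition of D. Amir and J. Lindenstrauss \cite{AL} and of Gul'ko; we take its form from \cite[Section 2]{CGR}.

\medskip

The second section contains the whole proof of the main theorem. In the third section we deduce the Corson property directly. The last two sections are independent complements: the fourth characterizes monotonically Sokolov spaces, and the fifth deals with the Alexandroff duplicate. No result of the cited papers is used in any proof.

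\section{$q$-skeletons and countably compact sets of functions}

We begin with the notion that appears in the hypothesis of the main theorem.

\begin{definition}[\cite{GR}]\label{qsk}
A \emph{$q$-skeleton} on $X$ consists of $\R$-quotient maps $q_s:X\to X_s$ and countable sets $D_s\subseteq X$, for $s\in\Gamma$, such that:
\begin{enumerate}[(i)]
\item $q_s(D_s)$ is dense in $X_s$;
\item for $s\leq t$ we have $q_s=p_{t,s}\circ q_t$ with $p_{t,s}:X_t\to X_s$ a continuous surjection; and
\item $s\mapsto D_s$ is $\omega$-monotone.
\end{enumerate}
Put $E_s=\{g\circ q_s:g\in C_p(X_s)\}$ and $E=\bigcup_{s\in\Gamma}E_s$. The $q$-skeleton is \emph{full} if $E=C_p(X)$.
\end{definition}

In this section and the next one we fix a $q$-skeleton on $X$, not necessarily full, and we let $\pi_s:C_p(X)\to\R^{D_s}$ be the restriction map. By (i), $\pi_s$ is one-to-one on $E_s$. By (ii), the sets $E_s$ increase with $s$. Since $q_s$ is $\R$-quotient, $E_s$ consists of the continuous functions that are constant on the fibers of $q_s$, so it is closed in $C_p(X)$.

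For a countably compact set $K\subseteq E$ we write
$$K_s=K\cap E_s\qquad\text{and}\qquad\Gamma_K=\{s\in\Gamma:\pi_s(K_s)=\pi_s(K)\}.$$

\begin{lemma}\label{good}
Let $K\subseteq E$ be countably compact.
\begin{enumerate}[(a)]
\item For each $s\in\Gamma$, the map $\pi_s$ sends $K_s$ homeomorphically onto a compact subset of $\R^{D_s}$.
\item The set $\Gamma_K$ is cofinal in $\Gamma$ and contains the suprema of its increasing sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A closed subset of $K_s$ is countably compact, so its image in the metrizable space $\R^{D_s}$ is compact. Thus the continuous injection $\pi_s|_{K_s}$ is a closed map with compact range.

(b) Both assertions come from one claim.

\medskip
\noindent\textbf{Claim.} Let $(s_n)$ be increasing with supremum $t$. If $\pi_{s_n}(K_t)$ is dense in $\pi_{s_n}(K)$ for every $n$, then $t\in\Gamma_K$.
\medskip

Indeed, every finite subset of $D_t$ lies in some $D_{s_n}$, so $\pi_t(K_t)$ is dense in $\pi_t(K)$. It is compact by (a), and hence it equals $\pi_t(K)$.

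Since $K_{s_n}\subseteq K_t$, the Claim applies to any increasing sequence in $\Gamma_K$. For cofinality, start with any $s_0\in\Gamma$. Given $s_n$, the space $\pi_{s_n}(K)$ is separable, so some countable subset of $K$ has dense image in it. Choose $s_{n+1}\geq s_n$ so that $K_{s_{n+1}}$ contains this subset. By the Claim, $\sup_ns_n\in\Gamma_K$.
\end{proof}

This is all the preparation that the main theorem requires.

\begin{theorem}\label{main}
Every countably compact set $K\subseteq E$ has a full $r$-skeleton.
\end{theorem}

\begin{proof}
By Lemma \ref{good}, $\Gamma_K$ is up-directed and $\sigma$-complete, and for $s\in\Gamma_K$ the formula
$$r_s=(\pi_s|_{K_s})^{-1}\circ\pi_s|_K$$
defines a retraction of $K$ onto $K_s$. In words, \emph{$r_s(f)$ is the only element of $K_s$ that agrees with $f$ on $D_s$}. We check Definition \ref{rsk} for $\{r_s:s\in\Gamma_K\}$.

(i) The space $K_s$ is compact and metrizable.

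(ii) Let $s\leq t$. Then $r_t\circ r_s=r_s$ because $K_s\subseteq K_t$, and $r_s\circ r_t=r_s$ because $r_t(f)$ agrees with $f$ on $D_s\subseteq D_t$.

(iii) Let $(s_n)$ be increasing with supremum $t$, and let $f\in K$. At each point of $D_t=\bigcup_nD_{s_n}$ the functions $r_{s_n}(f)$ eventually agree with $f$, and so with $r_t(f)$. Thus $\pi_t(r_{s_n}(f))\to\pi_t(r_t(f))$. All these functions lie in $K_t$, where $\pi_t$ is an embedding, so $r_{s_n}(f)\to r_t(f)$.

(iv) Each $f\in K$ lies in $K_s$ for all sufficiently large $s\in\Gamma_K$, and then $r_s(f)=f$. This also shows that the skeleton is full.
\end{proof}

\section{Corson compact subspaces of $C_p(X)$}

Our next aim is to embed compact subsets of $E$ in a $\Sigma$-product. We need one more consequence of Lemma \ref{good}.

\begin{lemma}\label{closed}
Every countably compact set $H\subseteq E$ is closed in $E$.
\end{lemma}

\begin{proof}
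Let $f\in E\cap\cl(H)$, and take $s\in\Gamma_H$ with $f\in E_s$. The set $\pi_s(H)=\pi_s(H\cap E_s)$ is compact, so it contains $\pi_s(f)$. As $\pi_s$ is one-to-one on $E_s$, we get $f\in H$.
\end{proof}

\begin{theorem}\label{corson}
Every compact set $K\subseteq E$ is Corson. In particular, all compact subspaces of $C_p(X)$ are Corson if $X$ has a full $q$-skeleton.
\end{theorem}

\begin{proof}
For a nonempty up-directed $I\subseteq\Gamma_K$, let $\hat I$ be the set of suprema of increasing sequences in $I$. Then $I\subseteq\hat I\subseteq\Gamma_K$. Every countable subset of $\hat I$ has an upper bound in $\hat I$, since countably many elements of $I$ are dominated by the terms of a single increasing sequence in $I$. Put
$$K_I=\bigcup_{s\in\hat I}K_s\qquad\text{and}\qquad D_I=\bigcup_{s\in\hat I}D_s=\bigcup_{s\in I}D_s.$$
Each countable subset of $K_I$ lies in a compact set $K_s$ with $s\in\hat I$. Hence restriction to $D_I$ is one-to-one on $K_I$, and $K_I$ is countably compact. By Lemma \ref{closed}, $K_I$ is closed in $K$, so it is compact. The restrictions of $K_I$ and $K$ to $D_I$ coincide, because the first is compact and, since $I\subseteq\Gamma_K$, dense in the second. As in Theorem \ref{main}, we obtain a retraction $r_I:K\to K_I$ such that
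$$r_I(f)\text{ is the only element of $K_I$ that agrees with $f$ on $D_I$}.\eqno(*)$$

We show by induction on $|I|$ that $K_I$ is Corson; the case $I=\Gamma_K$ is the theorem. If $I$ is countable, then $\hat I$ has a greatest element $t$, and $K_I=K_t$ embeds in $\R^{D_t}=\Sigma(D_t)$.

Let $I=\{s_\beta:\beta<\kappa\}$ with $\kappa=|I|>\omega$. Fix a binary operation on $I$ that selects upper bounds. For $\alpha\leq\kappa$ let $I_\alpha$ be the closure of $\{s_0\}\cup\{s_\beta:\beta<\alpha\}$ under it. These sets are up-directed and increasing, at limit ordinals they are the union of their predecessors, $I_\kappa=I$, and $|I_\alpha|<\kappa$ for $\alpha<\kappa$. Write $\rho_\alpha=r_{I_\alpha}$. For $\alpha<\kappa$ the inductive hypothesis gives an embedding $e_\alpha:K_{I_\alpha}\to\Sigma(T_\alpha)$. Consider the continuous map $h$ on $K_I$ whose components are
$$h_0=e_0\circ\rho_0\qquad\text{and}\qquad h_{\alpha+1}=e_{\alpha+1}\circ\rho_{\alpha+1}-e_{\alpha+1}\circ\rho_\alpha\quad(\alpha<\kappa).$$

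Two distinct functions $f,g\in K_I$ differ on $D_I$. The least $\alpha$ for which they differ on $D_{I_\alpha}$ is zero or a successor. By $(*)$, it is also the least $\alpha$ with $\rho_\alpha(f)\neq\rho_\alpha(g)$, and so $h_\alpha(f)\neq h_\alpha(g)$. Thus $h$ is an embedding.

Each component of $h(f)$ has countable support, so it remains to see that $\rho_{\alpha+1}(f)\neq\rho_\alpha(f)$ for only countably many $\alpha$. Otherwise, let $\lambda\leq\kappa$ be the supremum of the first $\omega_1$ such ordinals. Every sequence in $I_\lambda$ lies in some $I_\beta$ with $\beta<\lambda$, and therefore $\rho_\lambda(f)\in K_{I_\beta}$ for some $\beta<\lambda$. Now $(*)$ gives $\rho_\alpha(f)=\rho_\lambda(f)$ whenever $\beta\leq\alpha<\lambda$, contrary to the choice of $\lambda$.
\end{proof}

We also recover \cite[Corollary 4.5]{GR}.

\begin{corollary}
Let $Z$ be compact. If a space with a full $q$-skeleton maps continuously onto $C_p(Z)$, then $Z$ is Corson.
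\end{corollary}

\begin{proof}
Let $\phi:X\to C_p(Z)$ be such a map. Sending $z\in Z$ to the function $x\mapsto\phi(x)(z)$ is a continuous injection of $Z$ into $C_p(X)$, and Theorem \ref{corson} applies.
\end{proof}

\section{Strong $r$-skeletons without duality}

The characterization below is \cite[Corollary 5.8]{GR}, where it is derived from a result on monotonically retractable spaces by means of several $C_p$-duality theorems. Our proof stays inside $X$. As in the second section, the idea is to keep a cofinal set of indices on which each retraction is determined by a uniqueness property. The recursion on finite families in the converse implication comes from the proof of \cite[Theorem 5.9]{GR}.

A family $\cN\subseteq\exp(X)$ is an \emph{external network} of $A\subseteq X$ if every neighborhood in $X$ of a point $x\in A$ includes a member of $\cN$ containing $x$.

\begin{definition}[see \cite{GR,RT}]
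A space $X$ is \emph{monotonically $\omega$-monolithic} if there is an $\omega$-monotone assignment of an external network $\mathcal M(A)$ of $\cl(A)$ to each $A\in[X]^{\leq\omega}$.

It is \emph{monotonically Sokolov} if for each $\cF\in[\exp(X)]^{\leq\omega}$ there are a retraction $r_\cF:X\to X$, mapping every member of $\cF$ into itself, and an external network $\cN(\cF)$ of $r_\cF(X)$, with $\cN$ being $\omega$-monotone.

An $r$-skeleton $\{r_s:s\in\Gamma\}$ on $X$ is \emph{strong} if, for every $n$ and every closed $F\subseteq X^n$, the $n$-th power of $r_s$ maps $F$ into itself for cofinally many $s$.
\end{definition}

\begin{theorem}
A space $X$ is monotonically Sokolov iff it is monotonically $\omega$-monolithic and has a strong $r$-skeleton.
\end{theorem}

\begin{proof}
Let $r_\cF$ and $\cN(\cF)$ witness that $X$ is monotonically Sokolov. If $\{x\}\in\cF$, then $r_\cF(x)=x$. So $A\mapsto\cN(\{\{x\}:x\in A\})$ witnesses monotone $\omega$-monolithicity.

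Given a closed $F\subseteq X^n$, call $\cF$ \emph{$F$-saturated} if, whenever a product of $n$ members of $\cF$ lies in an open box $U_1\times\cdots\times U_n$ missing $F$, such a box can be chosen with every $X\setminus U_i$ in $\cF\cup\{\emptyset\}$. Let $\Delta$ be the diagonal of $X^2$. Let $\Gamma$ consist of the countable $\Delta$-saturated families $\cF\subseteq\exp(X)$ such that $\cN(\cF)\subseteq\cF$ and each member of $\cF$ includes a singleton belonging to $\cF$.

These requirements are preserved by unions of increasing sequences, so $\Gamma$ is $\sigma$-complete. Given $F$, any countable family extends to an $F$-saturated member of $\Gamma$: add the countably many missing witnesses, repeat $\omega$ times, and take the union. In particular, $\Gamma$ is up-directed.

\medskip
\noindent\textbf{Claim.} Let $\cF\in\Gamma$ be $F$-saturated, $x\in F$ and $y\in r_\cF(X)^n$. If each $y_i$ belongs to all the members of $\cF$ that contain $x_i$, then $y\in F$.
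\medskip

If not, there are an open box $\prod U_i$ missing $F$ and sets $N_i\in\cN(\cF)\subseteq\cF$ with $y_i\in N_i\subseteq U_i$. By saturation we may assume that $X\setminus U_i\in\cF\cup\{\emptyset\}$. Then $y_i\in U_i$ forces $x_i\in U_i$, which contradicts $x\in F$.

The Claim shows that the $n$-th power of $r_\cF$ maps $F$ into itself for cofinally many $\cF\in\Gamma$. With $F=\Delta$, it shows that \emph{$r_\cF(x)$ is the only point of $r_\cF(X)$ lying in all members of $\cF$ that contain $x$}. It remains to check Definition \ref{rsk} for $\{r_\cF:\cF\in\Gamma\}$.

Conditions (i) and (iv) are immediate. If $\cF\subseteq\cG$, the uniqueness just stated gives $r_\cF\circ r_\cG=r_\cF$. Moreover, $r_\cG$ fixes the set $\{x:\{x\}\in\cF\}$, which meets every member of $\cN(\cF)$ and so has $r_\cF(X)$ in its closure. Hence $r_\cG\circ r_\cF=r_\cF$, and (ii) holds. For (iii), let $\cF$ be the union of an increasing sequence $(\cF_k)$ in $\Gamma$, and let $U$ be a neighborhood of $r_\cF(x)$. Take $N\in\cF$ with $r_\cF(x)\in N\subseteq U$. As soon as $N\in\cF_k$, we have $r_{\cF_k}(x)=r_{\cF_k}(r_\cF(x))\in N\subseteq U$.

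\medskip

Conversely, let $\{r_s:s\in\Gamma\}$ be a strong $r$-skeleton and let $\mathcal M$ witness monotone $\omega$-monolithicity. By recursion on the size of a finite $\cA\subseteq\exp(X)$, choose an index $s(\cA)$, above those chosen for the proper subfamilies, such that $r_{s(\cA)}$ maps each member of $\cA$ into itself. This is possible by applying the definition of a strong skeleton to $\prod\cA$. Choose also a countable dense set $P_\cA\subseteq r_{s(\cA)}(X)$.

Write each countable $\cF\subseteq\exp(X)$ as an increasing union of finite families $\cA_k$, and put
$$r_\cF=r_{\sup_ks(\cA_k)}\qquad\text{and}\qquad P(\cF)=\bigcup\{P_\cA:\cA\in[\cF]^{<\omega}\}.$$
By (iii), $r_\cF$ maps each member of $\cF$ into itself and $r_\cF(X)\subseteq\cl(P(\cF))$. Since $P$ is $\omega$-monotone, $\cN=\mathcal M\circ P$ is as required.
\end{proof}

\section{Retractions of the Alexandroff duplicate}

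We close with \cite[Theorems 3.1 and 3.4]{GR}. The retractions are those of \cite{GR}, in the form used in \cite[Section 4]{GY}; only the verification is shortened.

Let $\pi:X\times\{0,1\}\to X$ be the projection. The \emph{Alexandroff duplicate} $AD(X)$ is $X\times\{0,1\}$ with the base formed by the singletons of $X\times\{1\}$ and the sets $\pi^{-1}(U)\setminus F$, where $U\subseteq X$ is open and $F\subseteq X\times\{1\}$ is finite.

A family $\cN$ is a \emph{network of a map} $r$ if, for each point $x$ and each neighborhood $U$ of $r(x)$, some $N\in\cN$ satisfies $x\in N\subseteq r^{-1}(U)$. A space $X$ is \emph{monotonically retractable} if for each $A\in[X]^{\leq\omega}$ there are a retraction $r_A:X\to X$ fixing $A$ pointwise and a network $\cN(A)$ of $r_A$, with $\cN$ being $\omega$-monotone.

\begin{theorem}
If $X$ has a full $r$-skeleton, then so does $AD(X)$. If $X$ is monotonically retractable, then so is $AD(X)$.
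\end{theorem}

\begin{proof}
Given a retraction $r:X\to X$ and a countable $A\subseteq r(X)$, let $R=R_{r,A}$ fix the points of $A\times\{1\}$ and send every other point $(x,i)$ to $(r(x),0)$. This map is characterized by
$$\pi\circ R=r\circ\pi\qquad\text{and}\qquad R^{-1}(X\times\{1\})=A\times\{1\}.\eqno(1)$$
The preimage of a point of $X\times\{1\}$ is that point or is empty, and
$$R^{-1}\big(\pi^{-1}(U)\setminus F\big)=\pi^{-1}(r^{-1}(U))\setminus\big(F\cap(A\times\{1\})\big).\eqno(2)$$
So $R$ is a retraction onto $(r(X)\times\{0\})\cup(A\times\{1\})$, which is cosmic if $r(X)$ is.

Let $\{r_s:s\in\Gamma\}$ be a full $r$-skeleton on $X$. The pairs $(s,A)$ with $A\in[r_s(X)]^{\leq\omega}$, ordered coordinatewise, form an up-directed $\sigma$-complete set, and we index the maps $R_{r_s,A}$ by it. If $(s,A)\leq(t,B)$, both composites of $R_{r_s,A}$ and $R_{r_t,B}$ satisfy (1) for $r_s$ and $A$, which gives (ii). If $(s_n,A_n)$ increases to $(s,A)$, the points of $A\times\{1\}$ are eventually fixed, and any other point $(x,i)$ has images $(r_{s_n}(x),0)\to(r_s(x),0)$. This gives (iii). Finally, $(x,i)$ is fixed as soon as $x\in A$, which gives (iv) and fullness.

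Now let $r_A$ and $\cN(A)$ witness monotone retractability. For a countable $S\subseteq AD(X)$ put $A=\pi(S)$. Then $R_{r_A,A}$ fixes $S$ pointwise. By (2), it has a network consisting of the singletons of $A\times\{1\}$ and the sets $\pi^{-1}(N)\setminus F$, with $N\in\cN(A)$ and $F\subseteq A\times\{1\}$ finite. This countable family depends $\omega$-monotonically on $S$.
\end{proof}

\end{document}
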